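\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Completeness and rigidity of Grammian solutions to the $q$-difference two-dimensional Toda lattice equation and its periodic reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Wang, Yao and Shen \cite{LWYS} used a binary Darboux transformation to show that certain Grammians solve the $q$-difference two-dimensional Toda lattice ($q$-2DTL) equation, its B\"acklund transformation and a $q$-difference sine-Gordon equation. In this paper we prove two converse results. First, every solution that is holomorphic and zero-free near the origin, with $(\tau_n/\tau_{n-1})^{\pm1}$ uniformly bounded, is locally a Grammian of finite or infinite order. The Grammian is constructed explicitly from the values on the axes. Second, a bounded nondegenerate solution that is holomorphic on a bidisc crossing the hyperbola $1+(q-1)^2xy=0$ is, up to a gauge factor, a Grammian of \emph{finite} order. Finally, we list all such solutions of any period. In particular, every entire solution of the real bilinear $q$-difference sine-Gordon equation that is nonzero at the origin is a multi-soliton solution, possibly confluent, up to a gauge factor. The condition on the size of the bidisc is sharp.
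\end{abstract}

\section{Introduction}
Interest in $q$-difference analogues of soliton equations grew out of the theory of quantum groups and $q$-special functions. A $q$-shift has a fixed point, and so a $q$-difference equation relates the germ of a solution at that point to its values far away. Analytic solutions can therefore be much more rigid than in the continuous case.

Hirota's bilinear method and Darboux transformations both produce determinant solutions of soliton equations; see \cite{NW} for the two-dimensional Toda lattice (2DTL). Infinite determinants are available too. Fredholm determinant solutions were given for the Toda hierarchy in \cite{Wid} and for the Hirota--Miwa equation in \cite{Dol}, and recent constructions appear in \cite{DS,Rod}. These results say that certain determinants are solutions. They do not say which solutions are reached, or how to recognize those given by a finite determinant.

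The $q$-2DTL equation and its Casoratian solutions are due to Kajiwara and Satsuma \cite{KS}, and the molecule version was solved in \cite{KOS}. A B\"acklund transformation, a Lax pair and a Darboux transformation were found in \cite{LNS}, and Gram-type solutions in \cite{WHT}. It is also known that a Miwa substitution turns classical tau functions into solutions of the $q$-difference equations \cite{MMV,AHM,Tak}. The work closest to ours is \cite{LWYS}. It constructs the binary Darboux transformation, derives finite Grammian solutions of the equation and of its B\"acklund transformation, treats the $2$-periodic reduction and proposes the $3$-periodic one for further study.

Here we prove the converse of that construction. Once infinite order is allowed, the Grammians exhaust all regular solutions (Theorem~\ref{T1}). Holomorphy on a large enough bidisc, with a bound and a nondegeneracy condition, forces the order to be finite (Theorem~\ref{T2}). For the periodic reductions this gives a classification (Theorems~\ref{T3} and \ref{T4}), with no assumption on the form of the solution or on its growth in $x$ and $y$. We are not aware of earlier results of either kind for this equation.

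In Section 2 we recall the equation and construct two convergent wave functions. Section 3 extends the binary Darboux transformation to infinite order and proves its completeness. Section 4 contains the finiteness theorem. Periodic reductions and the $q$-difference sine-Gordon equation are the subject of Section 5, and Section 6 concludes.

\section{Lax pair and wave functions for the $q$-2DTL equation}
Put $p=q^\alpha$ and $r=q^\beta$, and assume throughout that $0<|p|,|r|<1$. We use $a=(q-1)x$ and $b=(q-1)y$ as independent variables, with shifts $\sigma_1f(a,b)=f(pa,b)$ and $\sigma_2f(a,b)=f(a,rb)$. As usual $(z;p)_k=\prod_{0\le j<k}(1-p^jz)$. The letter $C$ denotes constants independent of the lattice index.

\subsection{The equation and its linear problems}
The bilinear $q$-2DTL equation is
\begin{equation}\label{H}
(1+ab)\,\sigma_1\sigma_2(\tau_n)\tau_n=\sigma_1(\tau_n)\sigma_2(\tau_n)+ab\,\sigma_2(\tau_{n+1})\sigma_1(\tau_{n-1}),\qquad n\in\mathbb Z .
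\end{equation}
It is invariant under the \emph{gauge transformations} $\tau_n\mapsto c^nF(a)G(b)\tau_n$. The \emph{reflection} $\tau^*_n(a,b)=\tau_{-n}(-b,-a)$ gives a solution with $p$ and $r$ interchanged. We write
\[
X_n=\frac{\tau_n}{\tau_{n-1}},\quad u_n=\frac{\tau_n}{\sigma_1\tau_n},\quad \tilde u_n=\frac{\tau_{n-1}}{\sigma_2\tau_n},\quad
d_n=\frac{\sigma_1X_n}{X_n}=\frac{u_{n-1}}{u_n},\quad V_n=\frac{\sigma_2X_{n+1}}{X_n}=\frac{\tilde u_n}{\tilde u_{n+1}},
\]
and also $h_n=X_n(0,0)$ and $f_n(a)=\tau_n(a,0)/\tau_n(0,0)$. A solution is called \emph{regular} if, on some bidisc centred at the origin, all $\tau_n$ are holomorphic and zero-free and $X_n^{\pm1}$ are bounded uniformly in $n$.

The Lax pair of \cite{LNS,LWYS} is
\begin{equation}\label{Lax}
\sigma_1\phi_n=d_n\phi_n-a\phi_{n+1},\qquad \sigma_2\phi_n=\phi_n+bV_{n-1}\phi_{n-1}.
\end{equation}
Written in terms of $\tau'_n=\tau_n\phi_{n+1}$, it is the bilinear B\"acklund transformation.

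Let $(Sv)_n=v_{n-1}$. We identify a sequence with the diagonal matrix it defines, and put $u_-=(u_{n-1})_n$. For an adjoint eigenfunction $\zeta^nv_n$, the adjoint Lax pair reads $v=L\sigma_1v=\tilde L\sigma_2v$, where
\begin{equation}\label{LL}
L(a,b)=d-\frac a\zeta S=u_-\Bigl(1-\frac a\zeta S\Bigr)u^{-1},\qquad
\tilde L(a,b)=1+b\zeta VS^{-1}=\tilde u\,(1+b\zeta S^{-1})\,\tilde u^{-1}.
\end{equation}
These matrices satisfy
\begin{equation}\label{ZC}
L\,\sigma_1(\tilde L)=\tilde L\,\sigma_2(L).
\end{equation}
Indeed, the off-diagonal entries agree identically. The diagonal entries give the nonlinear $q$-2DTL equation $\sigma_2d_n+ab\,\sigma_1V_{n-1}=d_n+abV_n$, and by \eqref{H} both of its sides equal $(1+ab)\sigma_1\sigma_2(\tau_n)\tau_{n-1}/(\sigma_2(\tau_n)\sigma_1(\tau_{n-1}))$.

\begin{lemma}\label{L1}
Given $\tau_n(a,0)$ and $\tau_n(0,b)$ with a common nonzero value at the origin, \eqref{H} has a unique formal power series solution. Modulo $(ab)^{k+1}$, $\tau_n$ is determined by the data with $|m-n|\le k$ and the equations with $|m-n|<k$.
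\end{lemma}
\begin{proof}
Equation \eqref{H} is equivalent to
\begin{equation}\label{log}
(\sigma_1-1)(\sigma_2-1)\log\tau_n=\log\frac{1+ab\,\sigma_2(X_{n+1})/\sigma_1(X_n)}{1+ab}.
\end{equation}
The operator on the left multiplies $a^ib^j$ by $(p^i-1)(r^j-1)$, which is nonzero for $i,j\ge1$. The right side is divisible by $ab$. Modulo $(ab)^{k+1}$ it depends only on $\tau_{n-1},\tau_n,\tau_{n+1}$ modulo $(ab)^k$. Induction on $k$ completes the proof.
\end{proof}

\subsection{Wave functions}
Let $\tau_n$ be regular. Since $d_n(0,0)=1$, we have $|d_n(a,0)^{\pm1}-1|\le C|a|$ near $0$. Fix $\kappa$ with $1<\kappa<|p|^{-1}$, and let $\ell_\kappa$ be the Banach space of sequences with norm $\sup_n\kappa^{-|n|}|v_n|$. In this space $\|S\|=\kappa$. Choose $\varepsilon>0$ so that
\[
|d_n(a,0)^{\pm1}|\le\kappa,\qquad \|d(a,0)-1\|\le\tfrac12(1-|p|\kappa)\qquad(|a|\le\varepsilon).
\]
For $|\zeta|<\varepsilon$ we then have $u(\zeta,0)\in\ell_\kappa$. For $j\ge1$ the operator $L(p^j\zeta,0)=d(p^j\zeta,0)-p^jS$ is invertible and equals $1+O(|p|^j)$. Operator products are always ordered with the index increasing from left to right. Define
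\begin{align}
w(\zeta)&=(p;p)_\infty\Bigl[\prod_{j\ge1}L(p^j\zeta,0)\Bigr]^{-1}u(\zeta,0),\label{w}\\
\tilde w(\zeta)&=(r;r)_\infty\Bigl[\prod_{j\ge1}\tilde L(0,-r^j/\zeta)\Bigr]^{-1}\tilde u(0,-1/\zeta).\label{wt}
\end{align}
The vector $w$ is holomorphic for $|\zeta|<\varepsilon$, and $w_n(0)=1$.

After the substitution $n\mapsto1-n$, $\zeta\mapsto1/\zeta$, the objects $L^*$ and $u^*$ of the reflected solution become $X\tilde L\,\sigma_2(X)^{-1}$ and $\sigma_2(X)\tilde u$. Hence
\begin{equation}\label{refl}
\tilde w_n(\zeta)=h_n^{-1}w^*_{1-n}(1/\zeta).
\end{equation}
So $\tilde w$ is holomorphic near $\infty$ with $\tilde w_n(\infty)=h_n^{-1}$, and every statement about $w$ has a counterpart for $\tilde w$.

\begin{pro}\label{P1}
We have $w_n(\zeta)/u_n(\zeta,0)=1+O(\zeta)$ uniformly in $n$. Moreover, there are functions $W_n(a,\zeta)$, holomorphic near $(0,0)$, such that $W_n(0,\zeta)=w_n(\zeta)$ and
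\begin{gather}
(\zeta-a)W_n=\zeta\,d_n(a,0)\,\sigma_1W_n-a\,\sigma_1W_{n-1},\qquad W_n(a,0)=1,\label{W1}\\
W_n(p\zeta,\zeta)=u_n(\zeta,0).\label{W2}
\end{gather}
\end{pro}
\begin{proof}
Since $\|u/u_0\|\le1$, formula \eqref{w} bounds $w_0/u_0$ on $|\zeta|<\varepsilon$. The construction and its constants are invariant under translation of $n$, so the same bound holds for every $w_n/u_n$. The Schwarz lemma gives the first claim.

For $|a|<\varepsilon$ and $0<|\zeta|<\varepsilon$ put
\[
W(a,\zeta)=\frac1{(a/\zeta;p)_\infty}\Bigl[\prod_{j\ge0}L(p^ja,0)\Bigr]w(\zeta).
\]
By \eqref{LL}, $L(\zeta,0)u(\zeta,0)=0$. The numerator therefore vanishes at $a=\zeta$, and hence at all $a=p^{-k}\zeta$, $k\ge0$. Thus $W$ is holomorphic, and it satisfies \eqref{W2} and the difference equation in \eqref{W1}.

It remains to examine $\zeta\to0$. On the circles $|a|=|p|^{-1/2}|\zeta|$ the vector $W$ is uniformly bounded, and so it is bounded inside them. Outside them, with $s=|a/\zeta|$, the difference equation gives
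\[
\|W(a,\zeta)\|\le\kappa\,\frac{s+1}{s-1}\,\|W(pa,\zeta)\|.
\]
Iterating, we get $\|W\|=O(|\zeta|^{-\gamma})$ with $\gamma=\log\kappa/\log|p|^{-1}<1$. The singularity at $\zeta=0$ is therefore removable. There the equation becomes $W(a,0)=SW(pa,0)$. Since $\|p^iS\|<1$ for $i\ge1$, all Taylor coefficients of positive order vanish, and $W_n(a,0)=w_n(0)=1$.
\end{proof}

Expanding at $0$ and at $\infty$, we define two triangular matrices $A,B$ and the \emph{kernel} $K$ of the solution:
\begin{equation}\label{K}
\zeta^nw_n(\zeta)=\sum_{m\ge n}A_{nm}\zeta^m,\qquad \zeta^n\tilde w_n(\zeta)=\sum_{m\le n}B_{nm}\zeta^m,\qquad K_{mn}=B_{nm}-A_{nm}.
\end{equation}
Note that $1+K_{nn}=h_n^{-1}$.

\begin{rem}
The matrices $A$ and $B$ play the role of the wave operators of Ueno and Takasaki \cite{UT}. In the Toda hierarchy these are formal series. Here they converge and are given explicitly by the values of $\tau_n$ on the axes.
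\end{rem}

\section{Binary Darboux transformation for the $q$-2DTL equation}
In this section we first extend the Grammians of \cite{LWYS} to infinite order. We then show that they give all regular solutions.

\subsection{Grammian solutions of arbitrary order}
Let $\cH$ be a Hilbert space. By \emph{Darboux data} we mean functionals $\theta_n\in\cH^*$, vectors $\rho_n\in\cH$ and invertible operators $\omega_n$, with $\omega_n-I$ of trace class, such that
\[
\|\theta_n\|,\ \|\rho_n\|\le C^{|n|+1},\qquad \omega_n-\omega_{n-1}=-\rho_n\theta_n .
\]
The series
\begin{equation}\label{ser}
\Theta_n=\sum_{i,j\ge0}\frac{a^i(-b)^j}{(p;p)_i(r;r)_j}\,\theta_{n+i-j},\qquad
P_n=\sum_{i,j\ge0}\frac{p^{\binom i2}r^{\binom j2}(-a)^ib^j}{(p;p)_i(r;r)_j}\,\rho_{n-i+j}
\end{equation}
converge on a bidisc independent of $n$. They satisfy the dispersion relations
\begin{align}
\sigma_1\Theta_n&=\Theta_n-a\Theta_{n+1},& \sigma_2\Theta_n&=\Theta_n+b\Theta_{n-1},\label{D1}\\
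P_n&=\sigma_1P_n-a\,\sigma_1P_{n-1},& P_n&=\sigma_2P_n+b\,\sigma_2P_{n+1}.\label{D2}
\end{align}
The potential is defined by quantum integrals, which converge in trace norm:
\[
\Omega_n=\omega_n-\sum_{j\ge0}\sigma_2^j\bigl(b\,\sigma_2(P_{n+1})\Theta_n\bigr)\Big|_{a=0}-\sum_{i\ge0}\sigma_1^i\bigl(a\,\sigma_1(P_n)\Theta_{n+1}\bigr).
\]
It satisfies
\begin{equation}\label{Om}
\sigma_1\Omega_n=\Omega_n+a\,\sigma_1(P_n)\Theta_{n+1},\quad
\sigma_2\Omega_n=\Omega_n+b\,\sigma_2(P_{n+1})\Theta_n,\quad
\Omega_{n-1}=\Omega_n+P_n\Theta_n .
\end{equation}
The first relation is immediate. By \eqref{D1} and \eqref{D2}, the difference of the two sides of the second is $\sigma_1$-invariant, and it vanishes at $a=0$. The difference in the third is invariant under both shifts and vanishes at the origin. For $\cH=\C^N$, $\det\Omega_n$ is the Grammian of \cite{LWYS}, up to a shift of $n$.

\begin{pro}\label{P2}
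The Fredholm determinant $\tau_n=\det\Omega_n$ solves \eqref{H}. For this solution, $\hat\Theta_n=\Theta_n\Omega_{n-1}^{-1}$ solves \eqref{Lax}, and
\begin{equation}\label{Wh}
\hat W_n(a,\zeta)=1-\sum_{k\ge1}\zeta^k\,\Theta_{n+k}\Omega_n^{-1}P_n\Big|_{b=0}
\end{equation}
satisfies \eqref{W1} and \eqref{W2}.
\end{pro}
\begin{proof}
Fix $n$ and work near the origin, where $\Omega=\Omega_n$ is invertible. Put $y_1=\sigma_1P_n$ and $y_2=\sigma_2P_{n+1}$. By \eqref{D2}, $(1+ab)\sigma_1\sigma_2P_n=y_1-by_2$. Then \eqref{D1} and \eqref{Om} give
\begin{gather*}
\sigma_1\Omega_{n-1}=\Omega+y_1\Theta_n,\qquad \sigma_2\Omega_{n+1}=\Omega-y_2\Theta_{n+1},\\
\sigma_1\sigma_2\Omega=\Omega+\frac{ay_1(\Theta_{n+1}+b\Theta_n)+by_2(\Theta_n-a\Theta_{n+1})}{1+ab}.
\end{gather*}
Let $\hat P_n=\Omega_n^{-1}P_n$, $g_0=\Theta_n\hat P_n$, $g_{1j}=\Theta_{n+1}\Omega^{-1}y_j$ and $g_{2j}=\Theta_n\Omega^{-1}y_j$. Taking determinants, we find
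\begin{gather*}
\frac{\tau_{n-1}}{\tau_n}=1+g_0,\qquad \frac{\sigma_1\tau_n}{\tau_n}=1+ag_{11},\qquad \frac{\sigma_2\tau_n}{\tau_n}=1+bg_{22},\\
\frac{\sigma_1\tau_{n-1}}{\tau_n}=1+g_{21},\qquad \frac{\sigma_2\tau_{n+1}}{\tau_n}=1-g_{12},\\
(1+ab)\frac{\sigma_1\sigma_2\tau_n}{\tau_n}=1+ag_{11}+bg_{22}+ab\,(1+g_{21}-g_{12}+g_{11}g_{22}-g_{12}g_{21}).
\end{gather*}
The last expression equals $(1+ag_{11})(1+bg_{22})+ab(1-g_{12})(1+g_{21})$, which proves \eqref{H}.

Put $\gamma=(1+g_0)/(1+g_{21})$, so that $d_n=\gamma(1+ag_{11})$. Inverting the rank one perturbations of $\Omega$ gives $\Theta_n\Omega^{-1}=(1+g_0)\hat\Theta_n$ and
\begin{gather*}
\sigma_1\hat\Theta_n=d_n\hat\Theta_n-a\hat\Theta_{n+1},\qquad
\sigma_2\hat\Theta_{n+1}=\hat\Theta_{n+1}+b\,\frac{(1-g_{12})(1+g_0)}{1+bg_{22}}\,\hat\Theta_n,\\
\sigma_1\hat P_n=\frac{\Omega^{-1}y_1}{1+ag_{11}},\qquad a\,\sigma_1\hat P_{n-1}=\gamma\,\Omega^{-1}y_1-\hat P_n .
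\end{gather*}
The first line is \eqref{Lax}. Next, $\Gamma_n=\sum_{k\ge1}\zeta^k\Theta_{n+k}$ satisfies
\[
\zeta\,\sigma_1\Gamma_n=(\zeta-a)\Gamma_n+a\zeta\Theta_{n+1},\qquad \sigma_1\Gamma_{n-1}=(\zeta-a)\Gamma_n+\zeta\Theta_n .
\]
Since $\hat W_n=1-\Gamma_n\hat P_n$, it follows that
\[
\zeta d_n\sigma_1\hat W_n-a\,\sigma_1\hat W_{n-1}=\zeta\bigl(\gamma(1+g_{21})-g_0\bigr)-a-(\zeta-a)\Gamma_n\hat P_n=(\zeta-a)\hat W_n .
\]
Finally, at $a=\zeta$ we have $\sigma_1\hat W_n=1-ag_{11}/(1+ag_{11})=u_n$.
\end{proof}

\subsection{Completeness for the equation and its B\"acklund transformation}
\begin{pro}\label{P3}
Let $\tau_n$ be a regular solution with kernel $K$. Suppose that Darboux data satisfy $\theta_m\omega_n^{-1}\rho_n=K_{mn}$ for all $m,n$. Then $\tau_n=c_0\det\Omega_n$ near the origin, with a constant $c_0$ independent of $n$.
\end{pro}
\begin{proof}
We have $\det\omega_{n-1}/\det\omega_n=1+K_{nn}=h_n^{-1}$. So for a suitable $c_0$, the solution $\hat\tau_n=c_0\det\Omega_n$ agrees with $\tau_n$ at the origin. The entries with $m>n$ give $\hat W_n(0,\zeta)=w_n(\zeta)=W_n(0,\zeta)$.

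In \eqref{W1} the values $W_n(0,\zeta)$ determine both $W_n$ and $d_n(a,0)$. To see this, denote the coefficient of $a^i$ by a superscript $(i)$. For $i\ge1$ the equation expresses
\[
\zeta\bigl[(1-p^i)W_n^{(i)}(\zeta)-d_n^{(i)}W_n^{(0)}(\zeta)\bigr]
\]
through coefficients of lower order. As $W_n^{(i)}(0)=0$ and $W_n^{(0)}(0)=1$, this fixes first $d_n^{(i)}$ and then $W_n^{(i)}$.

Hence $\hat W_n=W_n$, and by \eqref{W2} the two solutions have the same $u_n(a,0)$. Since $f_n(a)=\prod_{j\ge0}u_n(p^ja,0)$, they agree on $b=0$.

The reflected solution $\hat\tau^*_n$ comes from the data $\theta^*_n=\theta_{1-n}$, $\rho^*_n=-\rho_{1-n}$, $\omega^*_n=\omega_{-n}$. Using $\omega_{n-1}^{-1}\rho_n=h_n\omega_n^{-1}\rho_n$ and \eqref{refl}, we get
\[
\hat W^*_{1-n}(0,\zeta)=1+h_n\sum_{k\ge1}K_{n-k,n}\zeta^k=h_n\tilde w_n(1/\zeta)=w^*_{1-n}(\zeta).
\]
So the solutions agree on $a=0$ as well, and Lemma~\ref{L1} applies.
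\end{proof}

\begin{theorem}\label{T1}
Let $\tau_n$ be a regular solution of \eqref{H}, with kernel $K$. There are Darboux data with $\dim\cH=\operatorname{rank}K\le\infty$ such that, on a bidisc independent of $n$,
\[
\tau_n=\tau_0(0,0)\det\Omega_n .
\]
Moreover, let $\tau'_n$ be any B\"acklund transform of $\tau_n$ that is holomorphic on a bidisc about the origin independent of $n$. Then near the origin
\begin{equation}\label{BT}
\tau'_n=\tau_0(0,0)\begin{vmatrix}\Omega_n&\Omega(\Phi_n,P_n)\\ \Theta_{n+1}&\Phi_{n+1}\end{vmatrix},
\end{equation}
where $\Phi_n$ is a scalar solution of \eqref{D1} and $\Omega(\Phi_n,P_n)$ satisfies \eqref{Om} with $\Phi$ in place of $\Theta$.
\end{theorem}
\begin{proof}
We first show that the $(n,m)$ entries of $A^{\pm1}$ and $B^{\pm1}$ are at most $C^{|n|+|m|+1}$ in modulus. By Proposition~\ref{P1}, on a small fixed disc $|w_n^{\pm1}|\le C^{|n|+1}$ and $|w_n/w_{n+1}|\le C$. Cauchy's estimate settles the case of $A$. The expansion $\zeta^n=\sum_{m\ge n}(A^{-1})_{nm}\zeta^mw_m$ is computed by the recursion
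\[
g_n=\frac1{w_n},\qquad g_{m+1}=\frac{g_m-g_m(0)}{\zeta}\,\frac{w_m}{w_{m+1}},\qquad (A^{-1})_{nm}=g_m(0).
\]
Each step multiplies the supremum norm by at most a fixed constant, which settles $A^{-1}$. The bounds for $B^{\pm1}$ follow from \eqref{refl}.

Let $\cH$ be the closed span of the columns $\hat\rho_n=(K_{mn})_m$ in the Hilbert space with squared norm $\sum_m(2C)^{-2|m|}|v_m|^2$, and put $\theta_m(v)=v_m$. The norms of $\theta_n$ and $\hat\rho_n$ grow at most exponentially. Define
\[
\omega_0=I,\qquad \omega_{n-1}=\omega_n(I+\hat\rho_n\theta_n),\qquad \rho_n=\omega_n\hat\rho_n .
\]
Each factor is invertible because $1+K_{nn}\ne0$. Clearly $\omega_n-\omega_{n-1}=-\rho_n\theta_n$ and $\theta_m\omega_n^{-1}\rho_n=K_{mn}$.

We have $\omega_n=I+\sum_{m=n+1}^0\rho_m\theta_m$ for $n\le0$, and $\omega_n=I-\sum_{m=1}^n\rho_m\theta_m$ for $n\ge1$. Applying these operators to $\hat\rho_n$ gives
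\[
\sum_{m=n}^0A_{nm}\rho_m=\hat\rho_n\quad(n\le0),\qquad \sum_{m=1}^nB_{nm}\rho_m=\hat\rho_n\quad(n\ge1).
\]
The bounds on $A^{-1}$ and $B^{-1}$ show that $\|\rho_n\|$ grows at most exponentially. We thus have Darboux data, and Proposition~\ref{P3} proves the first assertion.

Now let $\phi_{n+1}=\tau'_n/\tau_n$. By \eqref{Lax} and the maximum principle, the supremum norms on a small bidisc satisfy $\|\phi_{n\pm1}\|\le C\|\phi_n\|$. Put
\[
\eta_0=0,\qquad \eta_n=\eta_{n-1}-\hat\rho_n\phi_n(0,0),\qquad \varphi_n=\phi_n(0,0)+\theta_n\eta_{n-1}.
\]
These grow at most exponentially, and $\omega_n\eta_n-\omega_{n-1}\eta_{n-1}=-\rho_n\varphi_n$. Hence
\[
(\theta_n,\varphi_n),\qquad \begin{pmatrix}\rho_n\\0\end{pmatrix},\qquad \begin{pmatrix}\omega_n&\omega_n\eta_n\\0&1\end{pmatrix}
\]
are Darboux data on $\cH\oplus\C$ with the same Grammian. Call the new entries of the eigenfunction and of the potential $\Phi_n$ and $\Omega(\Phi_n,P_n)$. By Proposition~\ref{P2},
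\[
\Phi_n-\Theta_n\Omega_{n-1}^{-1}\Omega(\Phi_{n-1},P_{n-1})
\]
solves \eqref{Lax}, and at the origin it equals $\phi_n(0,0)$. The values at the origin determine all Taylor coefficients of a solution of \eqref{Lax}. So this function is $\phi_n$, which is \eqref{BT}.
\end{proof}

\begin{rem}
Theorem~\ref{T1} covers every holomorphic solution $X_n$ of the nonlinear equation with $X_n^{\pm1}$ uniformly bounded near the origin. One solves \eqref{log} with $n=0$ for $\tau_0$. The nonlinear equation is the difference of consecutive equations \eqref{log}, so the others follow. In particular, all solutions of the $q$-difference sine-Gordon system of \cite{LWYS} that are holomorphic and nonzero at the origin are ratios of Grammians.
\end{rem}

\begin{rem}
Some bound in $n$ is necessary, both here and in Theorem~\ref{T2}. Every Grammian satisfies $\log|\det\Omega_n|\le\|\Omega_n-I\|_1\le C^{|n|+1}$ near the origin. The entire zero-free solution $\tau_n=\exp\exp(p^na)$ violates this as $n\to-\infty$.
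\end{rem}

\section{Grammian solutions of finite order}
Let $\Delta=\{|a|<R_1,\ |b|<R_2\}$. A solution is called \emph{bounded on $\Delta$} if
\begin{itemize}
\item the $\tau_n$ are holomorphic on $\Delta$ and nonzero at the origin;
\item the $\tau_n/\tau_n(0,0)$ are uniformly bounded on compact subsets of $\Delta$;
\item the sequences $h_n^{\pm1}$ are bounded.
\end{itemize}
Such a solution is regular. If $R_1R_2>1$, then $\Delta$ meets the hyperbola $1+ab=0$. In that case the solution is called \emph{nondegenerate} if there is a point $(a_0,b_0)\in\Delta$ with $a_0b_0=-1$ and
\begin{equation}\label{ND}
\inf\Bigl\{\,\bigl|\tau_n(p^ia_0,r^jb_0)/\tau_n(0,0)\bigr|\ :\ n\in\mathbb Z,\ i,j\ge0,\ i+j>0\Bigr\}>0 .
\end{equation}
Zeros of $\tau_n$ elsewhere in $\Delta$ are allowed.

\begin{theorem}\label{T2}
Let $R_1R_2>1$, and let $\tau_n$ be a nondegenerate solution of \eqref{H} that is bounded on $\Delta$. Then near the origin $\tau_n$ is gauge equivalent to a Grammian of finite order $N\ge0$. More precisely,
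\begin{equation}\label{Cas}
\tau_n=c^nF(a)G(b)\det(\Xi_{n+1},\dots,\Xi_{n+N}),
\end{equation}
where $c\ne0$, $F$ and $G$ are holomorphic and nonzero at $0$, and $\Xi_n$ is a $\C^N$-valued solution of \eqref{D2}.
\end{theorem}

The idea is to continue $w$ and $\tilde w$ to two discs that cover the Riemann sphere. On the overlap, \eqref{H} restricted to the hyperbola makes them proportional.

\subsection{Continuation of the wave functions}
In this subsection $\tau_n$ is bounded on $\Delta$. The factors in \eqref{w} have poles at zeros of the functions $f_m(p^j\zeta)$, and these zeros may be dense in an open set. We must show that almost all of these poles cancel. Cancellations of this type are familiar from the monodromy free linear problems of \cite{KZ}.

Take $\zeta=1$ in \eqref{LL} and define, entry by entry, the triangular matrices
\[
U(a)=\prod_{j\ge0}L(p^ja,0),\qquad \tilde U(b)=\prod_{j\ge0}\tilde L(0,r^jb).
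\]
The entries of $U^{\pm1}$ are meromorphic for $|a|<R_1$. The diagonal entries are $U_{nn}=f_{n-1}/f_n$ and $\tilde U_{nn}=1$.

Fix $l$, and label the indices $m\le l$ by $-$ and the indices $m>l$ by $+$. Put
\[
\cA=(U^{-1})_{+-}U_{--},\qquad \cB=(\tilde U_{--})^{-1}\tilde U_{-+},\qquad E(z)=\prod_{i,j\ge0}(1+p^ir^jz).
\]
The next formula is a $q$-difference form of the Leznov--Saveliev solution \cite{LS}. As in \cite{KOS}, it rests on the Jacobi identity.

\begin{lemma}\label{L2}
As formal power series,
\begin{equation}\label{exp}
E(ab)\,\tau_l(a,b)=\tau_l(0,b)f_l(a)\sum_{I,J}\det\cA_{IJ}\,\det\cB_{JI},
\end{equation}
where $I\subset\{m>l\}$ and $J\subset\{m\le l\}$ run over finite sets of equal size.
\end{lemma}
\begin{proof}
Truncate all triangular matrices to the indices $-k<m\le k$. Let $\mu_n$ be the leading principal minor of $\tilde UU^{-1}$ that ends at index $n$, with $\mu_{-k}=1$. Put $H=\sigma_2(\tilde UU^{-1})$. Then $\mu_n$, $\sigma_1\mu_n$, $\sigma_2\mu_n$ and $\sigma_1\sigma_2\mu_n$ are the corresponding minors of $\tilde LH$, $\tilde LHL$, $H$ and $HL$, where $L=L(a,0)$ and $\tilde L=\tilde L(0,b)$.

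Let $|n|<k$. In the leading block of $H$ that ends at $n+1$, perform the row operations of $\tilde L$ and the column operations of $L$ on the rows and columns of index less than $n$ only. Let $[i,j]$ be the minor of the resulting matrix formed by these rows and columns together with row $i$ and column $j$. With $\delta=\prod_{-k<m<n}d_m(a,0)$, $d=d_n(a,0)$ and $V=V_n(0,b)$, we have
\begin{gather*}
\delta\,\sigma_2\mu_n=[n,n],\qquad \delta\mu_n=[n,n]+bV[n+1,n],\qquad \sigma_1\sigma_2\mu_n=d\,[n,n]-a[n,n+1],\\
\sigma_1\mu_n=d\bigl([n,n]+bV[n+1,n]\bigr)-a\bigl([n,n+1]+bV[n+1,n+1]\bigr).
\end{gather*}
The Jacobi identity reads
\[
[n,n][n+1,n+1]-[n+1,n][n,n+1]=\delta\,\sigma_2(\mu_{n+1})\sigma_1(\mu_{n-1}).
\]
Therefore
\[
\mu_n\,\sigma_1\sigma_2\mu_n=\sigma_1(\mu_n)\sigma_2(\mu_n)+abV\sigma_2(\mu_{n+1})\sigma_1(\mu_{n-1}).
\]

Since $E(z)E(prz)=(1+z)E(pz)E(rz)$, the functions $\tau_n(0,b)f_{-k}(a)\mu_n/E(ab)$ satisfy \eqref{H} for $|n|<k$. They agree with $\tau_n$ on both axes. By Lemma~\ref{L1} they tend formally to $\tau_n$ as $k\to\infty$. Finally $f_{-k}\mu_l=f_l\det(1+\cB\cA)$, and the Cauchy--Binet formula gives \eqref{exp}.
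\end{proof}

\begin{lemma}\label{L3}
For $n>l$, the function $f_{l-1}\,(U^{-1})_{nl}$ is holomorphic for $|a|<R_1$.
\end{lemma}
\begin{proof}
Encode $(I,J)$ by the set $\Sigma=(\{m\le l\}\setminus J)\cup I$. This set corresponds to a partition $\lambda$ of weight $|\Sigma|=\sum_{i\in I}i-\sum_{j\in J}j$, and $|\Sigma|\ge(\#I)^2$. We show that every $\pi_\Sigma=f_l\det\cA_{IJ}$ is holomorphic. The case $I=\{n\}$, $J=\{l\}$ is the lemma.

Up to sign, $\det\cB_{JI}$ is the minor of $\tilde U$ with rows $m\le l$ and columns $\Sigma$, in any large truncation. We have
\[
\tilde U_{m,m+k}=\frac{h_{m+k}}{h_m}\,e_k(1,r,r^2,\dots)\,b^k+O(b^{k+1}),
\]
where $e_k$ is the elementary symmetric function. The dual Jacobi--Trudi formula gives
\begin{equation}\label{lead}
\det\cB_{JI}=\pm\frac{\prod_{i\in I}h_i}{\prod_{j\in J}h_j}\,s_{\lambda'}(1,r,r^2,\dots)\,b^{|\Sigma|}+O(b^{|\Sigma|+1}).
\end{equation}
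This value of the Schur function is a power of $r$ divided by a product of factors $1-r^k$ with $k\ge1$ \cite[I.3, Example 2]{Mac}. So it is nonzero.

Fix a point $a_*\ne0$ of the disc, and let $\operatorname{ord}$ denote the order at $a_*$. By Jensen's formula the orders of the $f_m(p^ja)$ are bounded uniformly in $m$, and they all vanish for large $j$. By \eqref{LL}, the entries of $U^{\pm1}$, and hence those of $\cA$, have order at least $-C$. Thus $\operatorname{ord}\pi_\Sigma\ge-C|\Sigma|^{1/2}$.

Suppose that some $\pi_\Sigma$ has a pole at $a_*$. For small $\eta>0$, the function
\[
\nu(\Sigma)=\operatorname{ord}\pi_\Sigma+\eta|\Sigma|
\]
then attains a negative minimum $\nu_0$. Let $s$ be the least weight of a minimizer.

We claim that there is only one minimizer of weight $s$. This is the exchange argument for valuated matroids \cite{DW}. Let $\Sigma\ne\Sigma'$ be two of them, and take $i\in\Sigma\setminus\Sigma'$. The Pl\"ucker relation
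\[
\pi_\Sigma\pi_{\Sigma'}=\sum_{j\in\Sigma'\setminus\Sigma}\pm\,\pi_{\Sigma-i+j}\,\pi_{\Sigma'+i-j}
\]
shows that $\nu(\Sigma-i+j)+\nu(\Sigma'+i-j)\le2\nu_0$ for some $j$. Both sets are then minimizers. Their weights are $s\pm(i-j)$, which contradicts the choice of $s$.

Divide \eqref{exp} by $\tau_l(0,b)$ and take the coefficient of $b^s$. On the left it is holomorphic in $a$. On the right it is a finite linear combination of the $\pi_\Sigma$ with $|\Sigma|\le s$. By \eqref{lead}, the unique minimizer occurs with nonzero coefficient. It has order $\nu_0-\eta s<0$, while every other term has larger order. This is a contradiction.
\end{proof}

\begin{pro}\label{P4}
There is a holomorphic function $g$ on $|\zeta|<R_1$, with $g(0)=1$, such that all $gw_n$ extend holomorphically to this disc. On any open set where $|f_m(p^j\zeta)|$ has a positive lower bound independent of $m\in\mathbb Z$ and $j\ge0$, the continuation of $w$ is given by \eqref{w}, read in $\ell^\infty$.
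\end{pro}
\begin{proof}
Let $w^{[l]}$ be given by \eqref{w} with the entries $u_m$, $m<l$, replaced by zero. Its entries are the finite sums
\[
w_n^{[l]}(\zeta)=(p;p)_\infty\sum_{m=l}^n\zeta^{m-n}\,U^{-1}(p\zeta)_{nm}\,u_m(\zeta,0).
\]
Now $U^{-1}(\zeta)=U^{-1}(p\zeta)(d-\zeta S)^{-1}$. By \eqref{LL}, the last factor has entries $\zeta^{m-l}u_m/u_{l-1}$ for $m\ge l$. Hence
\begin{equation}\label{app}
f_{l-1}(p\zeta)\,w_n^{[l]}(\zeta)=(p;p)_\infty\,\zeta^{l-n}f_{l-1}(\zeta)\,U^{-1}(\zeta)_{nl}.
\end{equation}
The left side is holomorphic at $0$. By Lemma~\ref{L3}, for $l<n$ it is holomorphic on the whole disc.

Fix $R'<R''<R_1$. By Jensen's formula, the number of zeros $z_{m,k}$ of $f_m$ in $|a|\le R''$ is bounded in $m$. The quotient $f_m/\prod_k(a-z_{m,k})$ is uniformly bounded and zero-free there, and is bounded below at $0$. Harnack's inequality gives
\[
|f_m(a)|\ge C^{-1}\prod_k|a-z_{m,k}|\qquad(|a|\le R').
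\]
By the Borel--Cantelli lemma, almost every radius is at distance at least $C^{-1}(1+|m|)^{-2}$ from all the $|z_{m,k}|$. So for almost every $R<R_1$,
\begin{equation}\label{low}
|f_m(p^j\zeta)|\ge C^{-1}(1+|m|)^{-C}\qquad(|\zeta|=R,\ m\in\mathbb Z,\ j\ge0),
\end{equation}
with $C$ depending on $R$. Only finitely many $j$ matter here, since the $f_m$ are uniformly close to $1$ near the origin.

On such a circle, the truncations of $u(\zeta,0)$ converge uniformly in every $\ell_{\kappa'}$ with $\kappa'>1$. By \eqref{LL} and \eqref{low}, each $L(p^j\zeta,0)^{-1}$ with $j\ge1$ is uniformly bounded from $\ell_{\kappa'}$ to $\ell_{\kappa''}$ whenever $1<\kappa'<\kappa''\le\kappa$. We use this for the finitely many $j$ with $|p|^jR\ge\varepsilon$. The product of the remaining inverses is bounded on $\ell_\kappa$. Thus $w_n^{[l]}$ converges uniformly on the circle as $l\to-\infty$. The same argument shows that it converges to the entry of \eqref{w} near $0$ and on the open sets in the statement.

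By Montel's theorem, $f_{l-1}(p\zeta)$ converges along a subsequence to a function $g$ with $g(0)=1$. Along this subsequence the holomorphic functions \eqref{app} converge uniformly on almost every circle, and hence on compact subsets of the disc. The limit extends $gw_n$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\emph{Step 1: $w$ and $\tilde w$ are proportional.} Let $\zeta$ be close to $a_0$, and put $(a,b)=(\zeta,-1/\zeta)$. By Cauchy's estimates, \eqref{ND} holds at $(a,b)$, uniformly in $\zeta$. For $i+j>0$ consider the bounded operators on $\ell^\infty$
\[
L_{ij}=L(p^ia,r^jb),\qquad \tilde L_{ij}=\tilde L(p^ia,r^jb).
\]
Their middle factors in \eqref{LL} are $1-p^iS$ and $1-r^jS^{-1}$, and the outer factors are invertible. So $L_{ij}$ is invertible for $i\ge1$, $\tilde L_{ij}$ is invertible for $j\ge1$, and
\[
\ker L_{0j}=\C\,u(a,r^jb),\qquad \ker\tilde L_{i0}=\C\,\tilde u(p^ia,b).
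\]
By \eqref{ZC}, there are nonzero vectors $v_{ij}$, $i,j\ge1$, with
\[
v_{11}=u(a,rb),\qquad v_{ij}=L_{ij}v_{i+1,j}=\tilde L_{ij}v_{i,j+1}.
\]

Since $\tau_n$ is holomorphic at $(a,b)$ and $1+ab=0$, equation \eqref{H} gives
\[
\sigma_1(\tau_n)\sigma_2(\tau_n)=\sigma_2(\tau_{n+1})\sigma_1(\tau_{n-1}).
\]
So $u_n(a,rb)/\tilde u_n(pa,b)=\sigma_2\tau_n/\sigma_1\tau_{n-1}$ is independent of $n$. Therefore both $L_{01}$ and $\tilde L_{10}$ annihilate $v_{11}$. By \eqref{ZC},
\[
L_{0j}v_{1j}=\tilde L_{0j}L_{0,j+1}v_{1,j+1},\qquad \tilde L_{i0}v_{i1}=L_{i0}\tilde L_{i+1,0}v_{i+1,1}.
\]
Hence $L_{0j}v_{1j}=0$ and $\tilde L_{i0}v_{i1}=0$ for all $i,j\ge1$.

We have $L_{ij}=1+O(|p|^i)$ and $\tilde L_{ij}=1+O(|r|^j)$ uniformly. So the limits $i\to\infty$ and $j\to\infty$ exist, commute and are nonzero. The limit $v_{1\infty}$ is a multiple of $u(a,0)$, so $v_{\infty\infty}$ is a multiple of \eqref{w}. Likewise $v_{\infty1}$ is a multiple of $\tilde u(0,b)$, so $v_{\infty\infty}$ is a multiple of \eqref{wt}. By Proposition~\ref{P4}, its reflection and analytic continuation,
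\begin{equation}\label{prop}
w_n/w_0=\tilde w_n/\tilde w_0\qquad\text{for } R_2^{-1}<|\zeta|<R_1 .
\end{equation}

\emph{Step 2: the ratios are rational with a common denominator.} By \eqref{prop}, $w_n/w_0$ is meromorphic on the sphere. In $|\zeta|\le|a_0|$ its poles, with multiplicity, lie among the zeros of $gw_0$. The analogous statement holds in $|\zeta|\ge|a_0|$. Hence $w_n/w_0=Q_n/Q_0$ with polynomials $Q_n$ such that $Q_n(0)=1$.

The value at $\infty$ is $h_0/h_n$. So all $Q_n$ have the same degree $N$, and their leading coefficients are bounded away from zero. All their coefficients are bounded in $n$, because the $u_n$, and hence the $w_n$, are uniformly bounded near $0$.

\emph{Step 3: construction of the determinant.} A gauge transformation multiplies $w$ by $F(\zeta)/F(p\zeta)$ and $\tilde w$ by $c^{-1}G(-1/\zeta)/G(-r/\zeta)$. The first factor can be any germ $e$ with $e(0)=1$, by taking $F(\zeta)=\prod_{j\ge0}e(p^j\zeta)$. Similarly, the second can be any germ that is nonzero at $\infty$.

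Choose distinct nonzero numbers $\zeta_1,\dots,\zeta_N$, and put $\chi=\prod_k(\zeta-\zeta_k)$ and $\chi_k=\chi/(\zeta-\zeta_k)$. After a gauge transformation, both $w_n$ and $\tilde w_n$ equal
\begin{equation}\label{pf}
\frac{\chi(0)Q_n(\zeta)}{\chi(\zeta)}=1+\sum_{k=1}^N\gamma_{nk}\frac{\zeta}{\zeta-\zeta_k}
\end{equation}
for some constants $\gamma_{nk}$. By \eqref{K}, the kernel is then $K_{mn}=\sum_k\gamma_{nk}\zeta_k^{n-m}$.

Let $\Lambda=S^{-1}$. Let the components of $\xi_n\in\C^N$ form a basis of solutions of the recurrence $(Q_n(\Lambda)\xi)_n=0$. By Step 2, $\xi_n$ grows at most exponentially and $\det(\xi_{n+1},\dots,\xi_{n+N})\ne0$. Extend $\xi_n$ to a solution $\Xi_n$ of \eqref{D2} by the second series in \eqref{ser}. Put
\[
\Theta_{n,k}=\frac{\zeta_k^{-n}}{(a/\zeta_k;p)_\infty(-b\zeta_k;r)_\infty},\qquad P=-\chi(\Lambda)\Xi,
\]
and let $\Omega_n$ be the matrix with columns $\Theta_{n,k}\,(\chi_k(\Lambda)\Xi)_{n+1}$, $k=1,\dots,N$.

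To check \eqref{Om}, fix $k$ and write $y=\chi_k(\Lambda)\Xi$, so that $P_n=\zeta_ky_n-y_{n+1}$. Then \eqref{D1} and \eqref{D2} give
\begin{align*}
(\sigma_1-1)(\Theta_{n,k}y_{n+1})&=a\,\Theta_{n,k}\,\sigma_1(y_n-y_{n+1}/\zeta_k)=a\,\sigma_1(P_n)\Theta_{n+1,k},\\
(\sigma_2-1)(\Theta_{n,k}y_{n+1})&=b\,\Theta_{n,k}\,\sigma_2(\zeta_ky_{n+1}-y_{n+2})=b\,\sigma_2(P_{n+1})\Theta_{n,k},\\
\Theta_{n-1,k}y_n-\Theta_{n,k}y_{n+1}&=P_n\Theta_{n,k}.
\end{align*}
The $\chi_k$ form a basis of the polynomials of degree less than $N$. Hence
\begin{equation}\label{GC}
\det\Omega_n=c_1\prod_k\Theta_{n,k}\cdot\det(\Xi_{n+1},\dots,\Xi_{n+N}),\qquad c_1\ne0,
\end{equation}
and the values at the origin are Darboux data.

By \eqref{pf}, $\chi(0)Q_n=\chi+\sum_k\gamma_{nk}\zeta\chi_k$. Substituting $\Lambda$ for $\zeta$ and applying the result to $\xi$, we get $\omega_n^{-1}\rho_n=(\gamma_{nk}\zeta_k^n)_k$. So $\theta_m\omega_n^{-1}\rho_n=K_{mn}$, and Proposition~\ref{P3} identifies the gauged solution with $c_0\det\Omega_n$. Since $\prod_k\Theta_{n,k}$ is a gauge factor, \eqref{Cas} follows. \qed

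\section{Periodic reductions}
For a periodic solution that is holomorphic on $\Delta$ and nonzero at the origin, boundedness is automatic. Theorem~\ref{T2} then becomes an explicit classification.

\subsection{The $M$-periodic $q$-2DTL equation and its solutions}
Let $\epsilon=e^{2\pi\mathrm i/M}$. For an invertible $N\times N$ matrix $Z$ and vectors $v_0,\dots,v_{M-1}\in\C^N$, put
\begin{equation}\label{sol}
\Xi_n=\sum_{s=0}^{M-1}(\epsilon^sZ)^n\,(a\epsilon^{-s}Z^{-1};p)_\infty\,(-b\epsilon^sZ;r)_\infty\,v_s .
\end{equation}
We call \eqref{Cas}, with this $\Xi_n$ and with $(c\det Z)^M=1$, a \emph{multi-soliton solution}. Diagonal matrices $Z$ give the usual solitons in Casoratian form, and Jordan blocks give their confluent limits.

\begin{theorem}\label{T3}
Let $R_1R_2>1$. Let $\tau_n=\tau_{n+M}$ solve \eqref{H}, be holomorphic on $\Delta$ and be nonzero at the origin. Assume that no $\tau_n$ vanishes identically on any of the curves $ab=-p^ir^j$ with $i,j\ge0$, $i+j>0$. Then $\tau_n$ is a multi-soliton solution, with $F$ and $G$ meromorphic for $|a|<R_1$ and $|b|<R_2$. Conversely, every multi-soliton solution with entire $F$ and $G$ is an entire $M$-periodic solution of \eqref{H}.
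\end{theorem}
\begin{proof}
Consider the functions $\tau_n(p^i\zeta,-r^j/\zeta)$ on the annulus $R_2^{-1}<|\zeta|<R_1$, where $i+j>0$ and the values $i,j=\infty$ are allowed. None of them vanishes identically. Choose $a_0$ outside their countably many zeros. By compactness and periodicity \eqref{ND} holds, so Theorem~\ref{T2} applies.

The $w_n$, and hence the $Q_n$, are $M$-periodic. So $\xi_{n+M}=Z^M\xi_n$ for some invertible $Z$. The periodic sequence $Z^{-n}\xi_n$ has the form $\sum_s\epsilon^{sn}v_s$, and \eqref{ser} gives \eqref{sol}. Periodicity of $\tau_n$ forces $(c\det Z)^M=1$. The determinant in \eqref{Cas} is entire, so restriction to the axes continues $F$ and $G$ meromorphically.

The converse follows from \eqref{GC} and Proposition~\ref{P2} when the determinants are nonzero at the origin. This holds for generic $(Z,v_s)$, and the general case follows by continuity.
\end{proof}

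\begin{rem}
Only finitely many of the curves need to be examined, since the others pass close to the origin. The case $M=3$ is the reduction proposed at the end of \cite{LWYS}.
\end{rem}

\subsection{The $q$-difference sine-Gordon equation and its solutions}
Let $0<p,r<1$ and $M=2$. Put $\tau_0=f$ and $\tau_1=\bar f$, where $\bar f(a,b)=\overline{f(\bar a,\bar b)}$. Then \eqref{H} becomes
\begin{equation}\label{sG}
(1+ab)\,\sigma_1\sigma_2(f)f=\sigma_1(f)\sigma_2(f)+ab\,\sigma_1(\bar f)\sigma_2(\bar f),
\end{equation}
and $X=f/\bar f$ solves the reduced $q$-difference sine-Gordon equation of \cite{LWYS}. Here no nondegeneracy assumption is needed.

\begin{theorem}\label{T4}
If $R_1R_2>1$, every solution of \eqref{sG} that is holomorphic on $\Delta$ and nonzero at the origin is a multi-soliton solution. If $R_1R_2\le1$, this statement is false.
\end{theorem}
\begin{proof}
Let $R_1R_2>1$. Choose a real point $(a_0,b_0)\in\Delta$ with $a_0b_0=-1$ such that all $f(p^ia_0,0)$ and $f(0,r^jb_0)$ are nonzero. By compactness, $f(p^ia_0,r^jb_0)=0$ for at most finitely many $(i,j)$. Suppose that this happens with $i+j>0$, and take $i+j$ maximal. At that point \eqref{sG} reads $\Pi+ab\,\overline\Pi=0$, where $\Pi=\sigma_1(f)\sigma_2(f)\ne0$ and $|ab|<1$. This is impossible. So \eqref{ND} holds, and Theorem~\ref{T3} applies.

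For the second statement, prescribe on both axes the constants $\tau_n=\exp((-1)^n\mathrm i\varphi)$, with $\varphi$ real and $e^{4\mathrm i\varphi}\ne1$. By Lemma~\ref{L1}, the formal solution is $2$-periodic and gives a solution of \eqref{sG}. The proof of Lemma~\ref{L2} is formal and applies to it.

In this case $\det\cA_{IJ}=\pm s_\lambda(1,p,p^2,\dots)\,a^{|\lambda|}$, formula \eqref{lead} has no remainder, and $|h_n|=1$. So \eqref{exp} is a series of hypergeometric type \cite{OS}. By the dual Cauchy identity \cite[I.4]{Mac} it is majorized by
\[
\sum_\lambda s_\lambda(1,p,p^2,\dots)\,s_{\lambda'}(1,r,r^2,\dots)\,|ab|^{|\lambda|}=E(|ab|).
\]
Thus $E(ab)\tau_n$ is an entire function of $ab$, and $\tau_n$ is holomorphic for $|ab|<1$. This region contains $\Delta$ when $R_1R_2\le1$.

Suppose that $\tau_n$ were a multi-soliton solution. Restriction to the axes shows that $F$ and $G$ would be meromorphic on $\C$. The poles of $\tau_n$ would then lie on lines parallel to the axes. Since $\tau_n$ depends only on $ab$, it would be entire, and by the first part of the proof \eqref{prop} would hold. But \eqref{w} and \eqref{wt} give $w_n=1$ and $\tilde w_n=h_n^{-1}$, while $h_0/h_1=e^{4\mathrm i\varphi}\ne1$. This is a contradiction.
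\end{proof}

\section{Concluding remarks}
It was known that finite Grammians solve the $q$-2DTL equation and its B\"acklund transformation \cite{LWYS}. We have shown that the same construction, taken to infinite order, locally gives every regular solution and all of its holomorphic B\"acklund transforms. We have also shown that holomorphy across the hyperbola $1+(q-1)^2xy=0$ reduces a bounded nondegenerate solution to a finite determinant. For the periodic reductions these determinants are multi-soliton solutions.

The second result has no analogue in the continuum limit. As $q\to1$ the hyperbola moves off to infinity, and the periodic 2DTL equation has entire theta function solutions that are not solitons \cite{Dub}.

Some questions remain open. We do not know whether nondegeneracy can be dropped from Theorems~\ref{T2} and \ref{T3}, as it can for \eqref{sG}. The case $|p|,|r|>1$ reduces to ours, because $\tau_{-n}(pa,rb)$ solves \eqref{H} with $p^{-1},r^{-1}$ in place of $p,r$. The remaining cases, such as $|p|<1<|r|$ and $|q|=1$, are not covered.

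\end{document}
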